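\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}
\newcommand{\bn}[1]{\|#1\|_{\mathrm{av}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
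\DeclareMathOperator{\vol}{vol}

\title{Stable Low-Rank Matrix Recovery at the Injectivity Threshold via Expander-Based Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a noise-stable, polynomial-time algorithm that recovers \emph{every} matrix of a fixed rank from asymptotically the least possible number of linear measurements. Over both $\R$ and $\C$, and for all fixed $r\ge1$ and $\eps>0$, we prove the following.
\begin{itemize}
\item[(i)] There are $(2+\eps)r(n_1+n_2)$ linear measurements from which any $n_1\times n_2$ matrix can be approximated in polynomial time. The error is at most a dimension-free constant times the sum of the adversarial noise and the distance of the matrix from rank $r$.
\item[(ii)] In particular, $(4+\eps)nr$ measurements suffice for $n\times n$ matrices. The constant $4$ cannot be lowered, even with no noise and unlimited computation.
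\end{itemize}
At this number of measurements, efficient recovery of all rank-$r$ matrices was known only in the absence of noise \cite{FS12}. Our measurements act on constant-size blocks, and each block confines a piece of the column space to a subspace of bounded dimension. We combine these subspaces with a stable list recovery algorithm for Alon--Edmonds--Luby codes over $\R$ and $\C$, which rests on weak regularity for expanders.
\end{abstract}

\tableofcontents

\section{Introduction}

Low-rank matrices are a basic model of structure in signal processing, statistics and coding theory. They have far fewer degrees of freedom than entries, so a few linear measurements determine them. In the low-rank recovery problem we choose a linear map $\cA:\F^{n\times n}\to\F^m$, where $\F$ is $\R$ or $\C$. We then receive $y=\cA(X)+e$, for an unknown $X$ of rank at most $r$ and unknown noise $e$, and must estimate $X$. One would like the scheme to be \emph{uniform} (it works for all $X$ and $e$, chosen after $\cA$), \emph{stable} (the noise is amplified by at most a dimension-free constant) and \emph{efficient} (it runs in polynomial time).

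The cost of uniformity alone is well understood. Eldar, Needell and Plan \cite{ENP12} showed that $4nr-4r^2$ generic measurements are injective on matrices of rank at most $r$. This many are necessary over $\C$, and also over $\R$ whenever $n=2^k+r$ \cite{Xu18}. The authors of \cite{ENP12} also asked what factor one pays for insisting on a tractable method.

Two kinds of tractable methods are available. Nuclear norm minimization with Gaussian measurements is uniform, stable and efficient with $O(nr)$ measurements \cite{RFP10,CP11,KKRT16}. The bound for uniform recovery reported in \cite{ENP12} is $16nr$. Even for a single fixed matrix, the phase transition of this method is at about $6nr$ when $r/n$ is small \cite{OH10,CRPW12,ALMT14}. On the other side, Forbes and Shpilka \cite{FS12} gave an algebraic scheme that is uniform and efficient with at most $4nr$ measurements. Their guarantee is for exact measurements, and they left stability under noise as an important open question. This leaves the following problem.
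\begin{center}
Can uniform recovery be both stable and efficient at the injectivity threshold?
\end{center}

Our first main result gives a positive answer for every fixed rank. Below, $\|\cdot\|_*$ is the nuclear norm and $X_{[r]}$ is a best rank-$r$ approximation of $X$.

\begin{theorem}[Main I -- Informal version of Theorem \ref{thm:main}]
Fix $r\ge1$ and $\eps>0$. There is a constant $C$ such that, whenever $n_1+n_2$ is large enough, one can sample a linear map $\cA:\F^{n_1\times n_2}\to\F^m$ for which
\begin{enumerate}
\item $m\le(2+\eps)r(n_1+n_2)$,
\item $\|\cA(X)\|_1\le\|X\|_*$ for all $X$, and
\item for all $X$ and $e$, a polynomial-time algorithm given $\cA(X)+e$ finds, up to any desired numerical precision, a matrix $\widehat X$ with
\[ \|\widehat X-X\|_*\le C\big(\|X-X_{[r]}\|_*+\|e\|_1\big). \]
\end{enumerate}
\end{theorem}

The second item fixes the scale of $\cA$, so that the noise term in the third is meaningful. Measuring the output in $\ell_1$ is customary for structured measurements \cite{CZ15}. With the normalization of standard Gaussian measurements, the result reads as follows.

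\begin{corollary}\label{cor:square}
Fix $r\ge1$ and $\eps>0$. There is a constant $C$ such that for all large $n$ there are $m\le(4+\eps)nr$ matrices $A_1,\dots,A_m\in\F^{n\times n}$, each of Frobenius norm at most $n$, with the following property. For every $X$ of rank at most $r$ and every $e\in\F^m$, given $y=(\langle A_i,X\rangle+e_i)_{i\le m}$ and an integer $T\ge 1$, one can find in time $\mathrm{poly}(n,T)$ a matrix $\widehat X$ with
\[ \|\widehat X-X\|_F\le C\|e\|_2/\sqrt m+2^{-T}\|y\|_2 . \]
\end{corollary}

Our second main result is the decoding tool behind the first. It concerns an analogue over $\R$ and $\C$ of the codes of Alon, Edmonds and Luby (AEL) \cite{AEL95}. The input lists are subspaces rather than finite sets.

\begin{theorem}[Main II -- Informal special case of Theorem \ref{thm:list}]
Fix $R\in(0,1)$, $\eps>0$ and $K\ge1$. There are $\F$-linear codes of rate at least $R-\eps$, with blocks of constant size, that have the following property for every constant $\delta>0$. Given a $K$-dimensional subspace for each block, one can compute in polynomial time a list of $O(1)$ vectors. Every message of norm at most $1$ whose encoding lies in the given subspaces on an $R+\eps$ fraction of the blocks, up to small noise, is within $\delta$ of a vector in the list.
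\end{theorem}

\begin{remark}
The rank is fixed throughout. The constants depend on $r$ and $\eps$ through compactness arguments, and we do not estimate them. Running time counts arithmetic operations on real numbers (Section \ref{sec:model}). Our measurements are random and differ from those of \cite{FS12}. We do not decide whether their explicit scheme is itself stable.
\end{remark}

\noindent\textbf{Related Work}: The measurements of \cite{FS12} are closely related to the rank-metric codes of Roth \cite{Rot91}. Near-minimal numbers of measurements have also been studied without an efficient decoder, by Li, Lee and Bresler for stable recovery \cite{LLB18} and by Kech and Krahmer for bilinear problems \cite{KK17}. For positive semidefinite matrices, Kech \cite{Kec18} gave $4r(n-r)+n-2r$ explicit measurements that can be inverted by semidefinite programming. That approach uses positivity, which general matrices lack.

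We use several ideas from coding theory. Compressing a low-rank matrix from both sides by rank-preserving maps appears in \cite{FS12,FG15}. The property we need from these maps is a numerically robust form of subspace designs \cite{GX13,GK16}. Over finite fields, the AEL transformation is known to preserve subspace designs \cite{GGH26}. Expander codes over $\R$ were used in \cite{GLR10} to build Euclidean sections of $\ell_1$.

Srivastava and Tulsiani \cite{ST25} and Jeronimo and Singh \cite{JS25} list decode AEL codes over finite alphabets by weak regularity \cite{FK96,JST21}. They compute local lists whose size does not depend on the degree of the expander, enumerate constantly many global choices, and finish with an outer decoder. Our proof of Lemma \ref{lem:halve} uses this scheme. What we add to it is the treatment of continuous lists, of noise, and of blocks that agree with a matrix only along some of its directions.

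\medskip
\noindent\textbf{Future Work}: The main remaining questions are whether the same threshold can be reached when $r$ grows with $n$, and whether it can be reached with explicit measurements.

\section{Preliminaries}

\subsection{Matrices and the Model of Computation}\label{sec:model}

Let $\kappa\in\{1,2\}$ be the dimension of $\F$ over $\R$. We write $\|\cdot\|$ for the Euclidean and Frobenius norms, $\|\cdot\|_\op$ for the operator norm, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. An \emph{isometry} is a matrix with orthonormal columns. For a subspace $S$, the orthogonal projection onto its orthogonal complement is $\Pi_S^\perp$. A subscripted $\E$ is the uniform average over the indicated index. Complex Gaussians are circularly symmetric about their mean.

We use the standard bound on nets: for $\delta\le1$, any subset of the unit ball of a $p$-dimensional real normed space contains a $\delta$-net of size at most $(3/\delta)^p$. We also use basic dimension theory of semialgebraic sets \cite{BCR98}. In particular, closures and polynomial images do not increase dimension.

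Our algorithms use $+,-,\times,\div$, square roots and comparisons on real numbers. They may contain finitely many constants that depend on $r$ and $\eps$. We need three standard subroutines, given by Jacobi's method, projected subgradient descent and the Tarski--Seidenberg theorem.

\begin{fact}\label{fact:comp}
\begin{enumerate}
\item[(a)] Given a matrix $Y$, an integer $p$ and $\delta>0$, one can find a subspace $S$ of dimension at most $p$ that minimizes $\|\Pi_S^\perp Y\|$, or $\|\Pi_S^\perp Y\|_\op$, up to an additive $\delta$. The time is polynomial in the size of $Y$ and in $\log(2+\|Y\|/\delta)$.
\item[(b)] A sum of Euclidean norms of real-affine functions can be minimized over a ball up to an additive $\delta$. The time is polynomial in the input size, the radius, the Lipschitz constant and $1/\delta$.
\item[(c)] A fixed first-order formula over $\R$ can be evaluated at any input with $O(1)$ operations.
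\end{enumerate}
\end{fact}

\subsection{Expander Graphs}

We describe a $d$-regular bipartite multigraph with $N$ vertices on each side by permutations $\pi_1,\dots,\pi_d$ of $[N]$. The edge $(u,i)$ joins the left vertex $u$ to the right vertex $v=\pi_i(u)$.

\begin{definition}[Expander]
The graph is a $\lambda$-expander if every $f:[N]\to\F$ of mean zero satisfies $\E_u|\E_if(\pi_i(u))|^2\le\lambda^2\,\E_v|f(v)|^2$.
\end{definition}

\begin{fact}[See \cite{Alo21}]\label{fact:exp}
For every $\lambda>0$ there is $d$ such that, for all large $N$, a $d$-regular bipartite $\lambda$-expander with $N$ vertices on each side can be constructed in polynomial time.
\end{fact}

\subsection{Frames and Robust Subspace Designs}

We call a finite family $(\Gamma_i)$ of matrices of the same shape a \emph{frame} if $\E_i\|\Gamma_ix\|^2\le\|x\|^2$ for all $x$. Lower bounds will always be stated separately. Our outer code comes from Kashin's theorem \cite{Kas77}. It states that for every $\gamma>0$ there is $c_0\in(0,1]$ such that a uniformly random subspace of $\R^p$ of dimension at most $(1-\gamma)p$ satisfies $\|z\|_1\ge c_0\sqrt p\,\|z\|$ for all its vectors $z$, with probability tending to $1$ as $p\to\infty$.

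\begin{claim}\label{clm:kashin}
Let $n_1\le(1-\gamma)kN$ with $N$ large. One can sample a frame $(F_u)_{u\in[N]}$ of $k\times n_1$ matrices such that, with probability at least $0.99$, every matrix $U$ over $\F$ with $n_1$ rows satisfies $\E_u\|F_uU\|\ge c_0\|U\|$.
\end{claim}
\begin{proof}
Cut a random isometry $\R^{n_1}\to\R^{kN}$ into $N$ blocks of rows and multiply each block by $\sqrt N$. For a real vector, the bound follows from Kashin's theorem and from $\|z\|\ge\|z\|_1/\sqrt k$ on $\R^k$. For general $U$, apply this to the real and imaginary parts of each column and use Jensen's inequality for the Euclidean norm.
\end{proof}

Let $\rk_\tau(Y)$ be the number of singular values of $Y$ that exceed $\tau$. Equivalently, it is the largest dimension of a subspace on which $\|Yx\|>\tau\|x\|$ for all $x\neq0$. This description gives the following at once.

\begin{fact}\label{fact:rk}
If $\|Y-Y'\|_\op\le\delta$, then $\rk_{\tau+\delta}(Y)\le\rk_\tau(Y')$. If $Y$ has $j$ columns and $Y'$ has $j$ rows, then $\rk_{\tau\tau'}(YY')\ge\rk_\tau(Y)+\rk_{\tau'}(Y')-j$.
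\end{fact}

\begin{definition}[Robust subspace design]
A frame $(\Gamma_i)$ is a $(w,\tau,\theta)$-design if $\E_i\rk_\tau(\Gamma_iQ)\ge\theta j$ for every isometry $Q$ with $j\le w$ columns.
\end{definition}

In the next lemma it is essential that $\tau$ depends on neither the number nor the size of the blocks.

\begin{lemma}\label{lem:gauss}
For all $w\ge1$ and $\gamma\in(0,1)$ there are $\tau\in(0,1)$ and $a_0$ such that the following holds whenever $a\ge a_0$, $D\ge1$ and $k\le aD$. Let $\Gamma_1,\dots,\Gamma_D\in\F^{a\times k}$ have independent centered Gaussian entries of variance $1/(25a)$. With probability at least $0.99$, they form a $(w,\tau,1-\frac{k}{aD}-\gamma)$-design.
\end{lemma}
\begin{proof}
A standard Gaussian $aD\times k$ matrix has operator norm at most $5\sqrt{aD}$, except with probability $2e^{-aD/2}$ \cite{Ver18}. In that case $(\Gamma_i)$ is a frame. Suppose it is a frame, but some isometry $Q$ with $j\le w$ columns has
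\[ \sum_i\big(j-\rk_\tau(\Gamma_iQ)\big)>(k/a+\gamma D)j . \]
Put $\rho=\sqrt{4w/\gamma}$. For isometries of each shape, fix a $(\tau/\rho)$-net in operator norm. Let $Q'$ be a net point within $\tau/\rho$ of $Q$. By Markov's inequality, all but a $\gamma/2$ fraction of the indices $i$ satisfy both $\|\Gamma_iQ'\|\le\rho$ and $\|\Gamma_i(Q-Q')\|\le\tau$. Let $t_i=j-\rk_\tau(\Gamma_iQ)$ for these indices, and let $t_i=0$ for the others. Then $\sum_it_i\ge(k/a+\gamma D/2)j$.

For each $i$ there is a $j\times t_i$ isometry $P_i$ with $\|\Gamma_iQP_i\|_\op\le\tau$. Hence there is a net point $P_i'$ with $\|\Gamma_iQ'P_i'\|_\op\le3\tau$.

Now fix $Q'$ and all the $P_i'$. The columns of the matrices $\Gamma_iQ'P_i'$ are independent Gaussian vectors. A standard Gaussian $g\in\R^p$ satisfies $\Pr[\|g\|\le x\sqrt p]\le(\sqrt e\,x)^p$, so each column has norm at most $3\tau$ with probability at most $(25\tau)^{\kappa a}$. For $\tau\le1/25$, a union bound shows that the probability of such a failure for a given $j$ is at most
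\[ (3\rho/\tau)^{\kappa kj}\cdot\big((w+1)(3\rho/\tau)^{\kappa w^2}\big)^D\cdot(25\tau)^{\kappa(k+\gamma aD/2)j}. \]
Take $a_0=\max(20,4w^2/\gamma)$. Since $k\le aD$, this is at most $(C\tau^{\gamma/4})^{\kappa aDj}$, where $C$ depends only on $w$ and $\gamma$. Choose $\tau\le 1/25$ with $C\tau^{\gamma/4}\le1/e$, and sum over $j$.
\end{proof}

\subsection{Weak Regularity Decomposition}

For a function $g:[N]\times[d]\to\F$ on the edges, define
\[ (\cT_gf)(u)=\E_i\,g(u,i)f(\pi_i(u)). \]
Functions on $[N]$ carry the norm $\|f\|_{L^2}=(\E_v|f(v)|^2)^{1/2}$ and its inner product. We use weak regularity in a spectral form. The proof is the local-to-global correlation argument of Barak, Raghavendra and Steurer \cite{BRS11}, which we include for completeness.

\begin{lemma}\label{lem:reg}
Let $\nu\in(0,1)$, let the graph be a $(\nu^2/2)$-expander, and let $|g|\le1$. One can compute in polynomial time a list of $O_\nu(1)$ functions such that, whenever $\|f\|_{L^2}\le1$, the function $\cT_gf$ is within $3\nu$ of a member of the list in $L^2$.
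\end{lemma}
\begin{proof}
Suppose $\cT_g$ has $D\ge 1$ singular values that are at least $\nu$, with left singular functions $h_1,\dots,h_D$ and right singular functions $f_1,\dots,f_D$. Put $\phi(u)=(h_l(u))_l/\sqrt D$ and $\psi(v)=(f_l(v))_l/\sqrt D$. By orthonormality,
\[ \E_u\|\phi(u)\|^2=\E_v\|\psi(v)\|^2=1,\qquad \E_{u,v}|\langle\phi(u),\psi(v)\rangle|^2=1/D. \]
Averaging $\langle h_l,\cT_gf_l\rangle\ge\nu$ over $l$ gives $\E_{u,i}|\langle\phi(u),\psi(\pi_i(u))\rangle|\ge\nu$.

Let $\hat\phi=\phi\phi^*/\|\phi\|$ and $\hat\psi=\psi\psi^*/\|\psi\|$, with value $0$ where the denominator vanishes. Then $\|\hat\phi\|=\|\phi\|$, $\|\hat\psi\|=\|\psi\|$, and
\[ \langle\hat\phi,\hat\psi\rangle=\frac{|\langle\phi,\psi\rangle|^2}{\|\phi\|\|\psi\|}\le|\langle\phi,\psi\rangle|. \]
By Cauchy--Schwarz, followed by expansion applied to each entry,
\[ \nu^2\le\E_{u,i}\langle\hat\phi(u),\hat\psi(\pi_i(u))\rangle\le\E_{u,v}\langle\hat\phi(u),\hat\psi(v)\rangle+\nu^2/2\le D^{-1/2}+\nu^2/2. \]
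So $D\le4/\nu^4$. By Fact \ref{fact:comp}(a) we can find a subspace $S$ of dimension at most $4/\nu^4$ with $\|\Pi_S^\perp\cT_g\|_\op\le2\nu$. Since $\|\cT_g\|_\op\le1$, a $\nu$-net of the unit ball of $S$ is the required list.
\end{proof}

\section{Technical Overview}

The measurements have two layers. We first compress $X$ into $N$ blocks $\Phi_vX\Omega_v^*$ of constant size $b\times b$. We then apply one generic linear map $B$ to every block.

To see how many blocks are needed, take $X=xx'^*$ of rank one. If the frames $\Phi$ and $\Omega$ behave like MDS codes, then $\Phi_vx$ vanishes on at most about $n_1/b$ blocks, and $\Omega_vx'$ vanishes on at most about $n_2/b$ blocks. So we take $bN$ slightly larger than $n_1+n_2$, which leaves a small fraction of nonzero blocks. Determining each block uniquely would take about $4rb$ measurements per block, and this is twice our budget. We instead use slightly more than $2rb$. This is just above the dimension of the set of rank-$r$ blocks. It confines the columns of a block to a subspace $S_v$ whose dimension does not depend on $b$.

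\medskip
\noindent\textbf{Combining the local subspaces}. Write the unknown matrix as $UV^*$, where $V$ is an isometry. Block $v$ tells us that the columns of $\Phi_vUZ_v$ are close to $S_v$. Here $Z_v$ is a small unknown matrix that records which directions of $V$ survive under $\Omega_v$. This is a list recovery problem near capacity, so we let $\Phi$ be, up to a small perturbation, an AEL code.

At each left vertex of the expander, the local view of $U$ again lies near a subspace of bounded dimension. Its coordinates in that subspace solve a well-conditioned linear system of bounded size. We do not know these systems. However, each of their coefficients is a short sum of terms $\cT_gf$, with $g$ known and $f$ unknown but bounded in $L^2$. By Lemma \ref{lem:reg}, up to small error there are only constantly many possibilities for all $N$ systems together. We try each of them, and then correct the remaining errors with the outer code.

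\medskip
\noindent\textbf{From a list to a unique answer}. Since $B$ is not injective on rank-$r$ blocks, injectivity of $\cA$ needs a global argument. We obtain one by adding a small Gaussian perturbation to the AEL code and taking a union bound. The resulting stability constant is much smaller than the perturbation, so we cannot simply treat the perturbation as noise. We therefore show that the list decoder can be iterated to reach any constant precision while the perturbation stays fixed.

Once $U$ is known to high enough precision, $V$ is found by linear regression. We keep the candidate that best fits $y$. We apply all of this to the difference between $X$ and the current estimate, so that each round halves the error until the noise level is reached.

\section{List Recovering AEL Frames}\label{sec:ael}

Throughout this section, fix $\gamma\le1/50$ with $1/\gamma$ an integer, integers $s,K_0\ge1$, and $\tau\in(0,1/4]$. The rate parameter $R$ is a multiple of $\gamma$ in $[\gamma,1-6\gamma]$.

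\begin{definition}[Weights]
A weight is a positive semidefinite $s\times s$ matrix of operator norm at most $1$. A family of weights $(Z_v)_{v\in[N]}$ is admissible if it is an $(s,2\tau,R+6\gamma)$-design. A tuple of weights $(Z_i)_{i\in[d]}$ is spread if it is an $(s,\tau,R+5\gamma)$-design.
\end{definition}

For $s=1$, the indicator of any set of at least $(R+6\gamma)N$ blocks is admissible. Admissible weights thus generalize agreement sets. Our goal in this section is the following theorem.

\begin{theorem}\label{thm:list}
There are constants $b$ and $\zeta\in(0,1]$, not depending on $R$, such that the following holds. Here $b$ is a multiple of $1/\gamma$ and may be taken larger than any prescribed constant. For all large $N$ and all $n_1\le(1-\gamma)RbN$, one can sample in polynomial time a frame $(\Psi_v)_{v\in[N]}$ of $b\times n_1$ matrices that has the following property with probability at least $0.99$.

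Let $(G_v)$ be any frame of the same shape, and let $\Phi_v=\Psi_v+\zeta G_v$. For every $\delta\in(0,1)$ there are a constant $\delta'>0$ and a polynomial-time algorithm which, given subspaces $S_v\subseteq\F^b$ of dimension at most $K_0$, outputs $O(1)$ matrices of norm at most $2$. If $U\in\F^{n_1\times s}$ has $\|U\|\le1$ and
\[ \E_v\|\Pi_{S_v}^\perp\Phi_vUZ_v\|\le\delta' \]
for some admissible $(Z_v)$, then some output $\wt U$ satisfies $\|\wt U-U\|\le\delta$.
\end{theorem}

\subsection{Setting up the Frame}

Let $K=K_0+s$, $L=K/\gamma$ and $w=Ls$. Let $\tau_0$ and $a_0$ be given by Lemma \ref{lem:gauss} for $w$ and $\gamma$. Let $a\ge\max(a_0,w/\gamma)$ be a multiple of $1/\gamma$, as large as desired. We will choose the expansion $\lambda$, and with it the degree $d$, in the proof of Lemma \ref{lem:halve}. Put $b=ad$ and $k=Rb$, so that $k\ge w$. The frame has three components.
\begin{itemize}
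\item The outer code is the frame $(F_u)_{u\in[N]}$ of Claim \ref{clm:kashin}. We assume that its conclusion holds.
\item The inner code is a fixed $(w,\tau_0,1-R-\gamma)$-design $\Gamma_1,\dots,\Gamma_d\in\F^{a\times k}$. It exists by Lemma \ref{lem:gauss}.
\item The graph is the $\lambda$-expander of Fact \ref{fact:exp}.
\end{itemize}
The edge $(u,i)$ carries $\Gamma_iF_ux$, and each right vertex collects its edges:
\[ \Psi_vx=d^{-1/2}\big(\Gamma_iF_{\pi_i^{-1}(v)}\,x\big)_{i\in[d]}\in\F^b . \]
This is a frame, since $\E_v\|\Psi_vx\|^2=\E_u\E_i\|\Gamma_iF_ux\|^2\le\|x\|^2$. Given weights $(Z_v)$, we call a left vertex $u$ \emph{spread} if the tuple $(Z_{\pi_i(u)})_{i\in[d]}$ is spread.

\begin{claim}\label{clm:sample}
There is $C_1$, depending only on $\gamma,s,\tau$, such that for any admissible weights all but a $C_1\lambda^2$ fraction of the left vertices are spread.
\end{claim}
\begin{proof}
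For each $j\le s$, fix a $\tau$-net of the $s\times j$ isometries in operator norm. For a net point $P'$, the function $v\mapsto\rk_{2\tau}(Z_vP')/j$ takes values in $[0,1]$ and has mean at least $R+6\gamma$. By expansion and Chebyshev's inequality, its average over the neighbors of $u$ is at least $R+5\gamma$ for all but a $\lambda^2/\gamma^2$ fraction of $u$. Take a union bound over the nets. Finally, $\rk_\tau(Z_vP)\ge\rk_{2\tau}(Z_vP')$ whenever $\|P-P'\|_\op\le\tau$.
\end{proof}

\subsection{Local Rigidity and Local Lists}

We need two properties of the inner code. The first is that spread weights cannot make a nonzero local view nearly vanish.

\begin{lemma}\label{lem:rigid}
There is $c_1\in(0,1]$, not depending on $d$ or $R$, such that the following holds. If $(Z_i)$ is spread and $I\subseteq[d]$ has $|I|\ge(1-\gamma)d$, then every $A\in\F^{k\times s}$ satisfies
\[ \E_i\big[\mathbf 1_{i\in I}\|\Gamma_iAZ_i\|^2\big]\ge c_1\|A\|^2 . \]
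\end{lemma}
\begin{proof}
Let $\mu=\gamma\tau_0\tau/\sqrt s$ and assume $A\neq0$. Put $\sigma_{s+1}=0$, and let $j$ be the least index for which the singular values of $A$ satisfy $\sigma_{j+1}\le\mu\sigma_j$. Then $\sigma_j\ge\mu^s\|A\|/\sqrt s$. Write $A=Q\Sigma P^*+A'$, where the first term consists of the top $j$ singular triples. Then $\|A'\|\le\sqrt s\mu\sigma_j=\gamma\tau_0\tau\sigma_j$.

The quantity $\rk_{\tau_0}(\Gamma_iQ)+\rk_\tau(P^*Z_i)-j$ is at most $j$, and its mean is at least $4\gamma j$. So it is positive for at least $4\gamma d$ indices, of which at least $3\gamma d$ lie in $I$. For each of these, Fact \ref{fact:rk} gives $\|\Gamma_iQ\Sigma P^*Z_i\|\ge\tau_0\tau\sigma_j$. Since $\E_i\|\Gamma_iA'Z_i\|\le\|A'\|$, we get
\[ \E_i\big[\mathbf 1_{i\in I}\|\Gamma_iAZ_i\|\big]\ge2\gamma\tau_0\tau\sigma_j\ge\mu^{s+1}\|A\|. \]
By Jensen's inequality we may take $c_1=\mu^{2s+2}$.
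\end{proof}

The second property is that the local views consistent with given subspaces all lie near one subspace. Its dimension $w$ does not depend on $d$.

\begin{lemma}\label{lem:left}
For all $\rho,\delta>0$ there is $\eta>0$, which may depend on the inner code, such that the following holds. Given subspaces $S_1,\dots,S_d\subseteq\F^a$ of dimension at most $K$, one can find in $O(1)$ operations a $w$-dimensional subspace $W\subseteq\F^k$ with this property: if $A\in\F^{k\times s}$ has $\|A\|\le\rho$, and $\E_i\|\Pi_{S_i}^\perp\Gamma_iAZ_i\|\le\eta$ for some spread $(Z_i)$, then $\|\Pi_W^\perp A\|\le\delta$.
\end{lemma}
\begin{proof}
It suffices to prove that $W$ exists. Indeed, existence with $\delta/2$ in place of $\delta$ shows that some member of a fixed finite net of subspaces works. Each member can be tested by Fact \ref{fact:comp}(c).

Suppose that for arbitrarily small $\eta$ there are subspaces $(S_i)$ for which no $W$ works. We can then choose $A_1,\dots,A_L$ one after another so that each $A_l$ satisfies the hypothesis, with some spread tuple $(Z_{l,i})_i$, and $\|\Pi_{W_{l-1}}^\perp A_l\|>\delta$. Here $W_l=\im A_1+\dots+\im A_l$. Let $\eta\to0$ along a subsequence on which all the $S_i$, $A_l$ and $Z_{l,i}$ converge. We use the same names for the limits, and define $W_l$ from the limit matrices. The limits have three properties.
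\begin{itemize}
\item $\im(\Gamma_iA_lZ_{l,i})\subseteq S_i$ for all $i$ and $l$.
\item $\E_i\rank(P^*Z_{l,i})\ge(R+5\gamma)j$ for every $s\times j$ isometry $P$. This follows from Fact \ref{fact:rk}.
\item $j_l:=\dim W_l-\dim W_{l-1}\ge1$. Otherwise $A_l=[A_1\cdots A_{l-1}]Y$ for some matrix $Y$. This equation would hold up to $o(1)$ along the subsequence, contradicting the choice of $A_l$.
\end{itemize}
Let $j=\dim W_L$, so that $L\le j\le w$, and let $V_i=\sum_l\im(A_lZ_{l,i})\subseteq W_L$. The matrix $\Pi_{W_{l-1}}^\perp A_l$ has rank $j_l$. So it is an injective matrix times $P^*$, for some $s\times j_l$ isometry $P$. Counting dimensions along $W_1\subset\dots\subset W_L$ gives
\[ \E_i\dim V_i\ge\sum_l\E_i\rank(\Pi_{W_{l-1}}^\perp A_lZ_{l,i})\ge(R+5\gamma)j . \]
Since $\Gamma_iV_i\subseteq S_i$, the rank of $\Gamma_i$ on $W_L$ is at most $j-\dim V_i+K$. The design property of the inner code now gives $(1-R-\gamma)j\le(1-R-5\gamma)j+K$. Hence $j\le K/(4\gamma)<L$, a contradiction.
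\end{proof}

\subsection{Covering the Solutions}

We now decode the unperturbed frame to precision $1/2$.

\begin{lemma}\label{lem:halve}
For a suitable constant $\lambda$, not depending on $R$, there are a constant $\delta_0\in(0,1]$ and a polynomial-time algorithm with the following behavior. Given subspaces $S_v\subseteq\F^b$ of dimension at most $K$, it outputs $O(1)$ matrices of norm at most $1$. If $\|U\|\le1$ and $\E_v\|\Pi_{S_v}^\perp\Psi_vUZ_v\|\le\delta_0$ for some admissible $(Z_v)$, then some output is within $1/2$ of $U$.
\end{lemma}

\begin{proof}
\textbf{Parameters}. Set
\[ \rho_1=\sqrt{w/\gamma},\qquad\rho_2=80/c_0,\qquad\delta_1=\frac{c_0c_1}{224\rho_1}. \]
Let $\nu>0$ be small enough in terms of $s,K,w,\rho_1,\rho_2,\delta_1$, as required for \eqref{eq:guess} below. Choose $\lambda\le\nu^2/2$ with $C_1\lambda^2\le\rho_2^{-2}$. None of these numbers depends on $d$ or $R$. Only now do we fix $d$ and the inner code. Let $\eta$ be given by Lemma \ref{lem:left} for $\rho_2$ and $\delta_1$. There are finitely many values of $R$, so one $\eta$ serves for all of them. Let $\delta_0=\min(\delta_1,\eta\rho_2^{-2})$.

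\medskip
\noindent\textbf{The local systems}. Below, $e=(u,i)$ denotes an edge and $v=\pi_i(u)$ its right endpoint. Enlarge each $S_v$ to dimension exactly $K$, and let $I_v$ be an isometry with image $S_v$. Cut it into blocks as $I_v=d^{-1/2}(D_e)_{e\ni v}$, where $D_e\in\F^{a\times K}$. Then $\E_{e\ni v}\|D_e\|^2=K$.

At each left vertex $u$, apply Lemma \ref{lem:left} to the subspaces $(\im D_e)_{e\ni u}$. Let $J_u\in\F^{k\times w}$ be an isometry onto the resulting subspace $W_u$, and let $C_e=\Gamma_iJ_u$. Define the truncations
\[ \bar C_e=C_e\,\mathbf 1[\|C_e\|\le\rho_1],\qquad\bar D_e=D_e\,\mathbf 1[\|D_e\|\le K/\delta_1]. \]
Since $\E_i\|C_e\|^2\le w$, at most $\gamma d$ of the matrices $C_e$ at any $u$ are truncated. Also $\E_{e\ni v}\|D_e-\bar D_e\|\le\delta_1$ at every $v$. The algorithm can compute all of these objects.

Now let $U$ and $(Z_v)$ be as in the statement. The following objects are unknown to the algorithm:
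\[ A_u=F_uU,\qquad\alpha_u=J_u^*A_u,\qquad\beta_v=I_v^*\Psi_vUZ_v, \]
\[ H_u(\alpha)=\E_i\,\bar C_e^*\bar C_e\,\alpha\,Z_v^2,\qquad h_u=\E_i\,\bar C_e^*\bar D_e\,\beta_vZ_v . \]
Here $H_u$ is a linear operator on $\F^{w\times s}$. Note that $\E_u\|A_u\|^2\le1$ and $\E_v\|\beta_v\|^2\le1$. We will see that $\alpha_u$ nearly solves $H_u(\alpha)=h_u$ at most vertices.

\medskip
\noindent\textbf{Enumerating the systems}. As a function of $u$, each of the $(ws)^2$ entries of $H_u$ has the form $\cT_gf$, where $g$ is an entry of $\bar C_e^*\bar C_e$ and $f$ is an entry of $Z_v^2$. Each of the $ws$ entries of $h_u$ is a sum of $K$ functions $\cT_gf$, where $g$ is an entry of $\bar C_e^*\bar D_e$ and $f$ is an entry of $\beta_vZ_v$. In every case $g$ is known, $|g|\le\max(\rho_1^2,\rho_1K/\delta_1)$, and $\|f\|_{L^2}\le1$.

Apply Lemma \ref{lem:reg} to each of these functions, after rescaling $g$, and take all combinations of the outputs. This produces $O(1)$ families $(\wt H_u,\wt h_u)_{u\in[N]}$. If $\nu$ is small enough, one of them satisfies
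\begin{equation}\label{eq:guess}
\E_u\|\wt H_u-H_u\|_\op\le\delta_1/\rho_2,\qquad\E_u\|\wt h_u-h_u\|\le\delta_1 .
\end{equation}

\begin{algo}[List recovery to precision $1/2$]
Compute the matrices $J_u,\bar C_e,\bar D_e$ and the $O(1)$ families above. For each family $(\wt H_u,\wt h_u)_u$, do the following.
\begin{enumerate}
\item For every $u$, find $\wt\alpha_u$ that minimizes $\|\wt H_u(\alpha)-\wt h_u\|$ over $\|\alpha\|\le\rho_2$, up to an additive $\delta_1$.
\item Output $\wt U$ that minimizes $\E_u\|F_u\wt U-J_u\wt\alpha_u\|$ over $\|\wt U\|\le1$, up to an additive $c_0/8$.
\end{enumerate}
\end{algo}

By Fact \ref{fact:comp}(b), this takes polynomial time.

\medskip
\noindent\textbf{Correctness}. Let $\mathrm{err}_u=\E_i\|\Gamma_iA_uZ_v-D_e\beta_v\|$. We have
\[ \Pi_{S_v}^\perp\Psi_vUZ_v=d^{-1/2}(\Gamma_iA_uZ_v-D_e\beta_v)_{e\ni v}, \]
so the hypothesis and Cauchy--Schwarz give $\E_u\mathrm{err}_u\le\delta_0$. Call $u$ \emph{good} if it is spread, $\|A_u\|\le\rho_2$ and $\mathrm{err}_u\le\eta$. By Claim \ref{clm:sample} and Markov's inequality, all but a $3\rho_2^{-2}$ fraction of the vertices are good.

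Let $u$ be good. Lemma \ref{lem:left} gives $\|J_u\alpha_u-A_u\|\le\delta_1$. Lemma \ref{lem:rigid}, applied to $J_u\alpha$, gives $\langle\alpha,H_u(\alpha)\rangle=\E_i\|\bar C_e\alpha Z_v\|^2\ge c_1\|\alpha\|^2$. Hence $\|H_u(\alpha)\|\ge c_1\|\alpha\|$ for all $\alpha$. Moreover,
\[ H_u(\alpha_u)-h_u=\E_i\,\bar C_e^*\Big(\Gamma_i(J_u\alpha_u-A_u)Z_v+(\Gamma_iA_uZ_v-D_e\beta_v)+(D_e-\bar D_e)\beta_v\Big)Z_v . \]
Bounding the three terms separately, we obtain
\begin{equation}\label{eq:res}
\E_u\big[\mathbf 1_{u\text{ good}}\,\|H_u(\alpha_u)-h_u\|\big]\le\rho_1(\delta_1+\delta_0+\delta_1)\le3\rho_1\delta_1 .
\end{equation}

Consider a family that satisfies \eqref{eq:guess}. For good $u$, the point $\alpha_u$ is feasible in Step 1. Therefore
\begin{align*}
c_1\|\wt\alpha_u-\alpha_u\|&\le\|\wt H_u(\wt\alpha_u-\alpha_u)\|+2\rho_2\|\wt H_u-H_u\|_\op\\
&\le2\|\wt H_u(\alpha_u)-\wt h_u\|+\delta_1+2\rho_2\|\wt H_u-H_u\|_\op\\
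&\le2\|H_u(\alpha_u)-h_u\|+2\|\wt h_u-h_u\|+\delta_1+4\rho_2\|\wt H_u-H_u\|_\op .
\end{align*}
By \eqref{eq:guess} and \eqref{eq:res}, the good vertices contribute at most $13\rho_1\delta_1/c_1+\delta_1\le c_0/16$ to $\E_u\|J_u\wt\alpha_u-A_u\|$. By Cauchy--Schwarz, the other vertices contribute at most $3/\rho_2+\sqrt3/\rho_2\le c_0/16$.

So $U$ has value at most $c_0/8$ in Step 2, and $\wt U$ has value at most $c_0/4$. Claim \ref{clm:kashin} then gives
\[ c_0\|\wt U-U\|\le\E_u\|F_u(\wt U-U)\|\le3c_0/8. \qedhere \]
\end{proof}

\subsection{Increasing the Precision}

The error of an approximation to $U$ solves a list recovery problem of the same kind, with subspaces larger by $s$ dimensions. This lets us iterate Lemma \ref{lem:halve} without changing the frame.

\begin{proof}[Proof of Theorem \ref{thm:list}]
Take the frame of Lemma \ref{lem:halve} and let $\zeta=\delta_0/2$. Given $\delta$, let $t_0=\lceil\log_2(1/\delta)\rceil$ and $\delta'=2^{-t_0}\delta_0/2$. Start with $\cL_0=\{0\}$. For $t<t_0$ and each $\wt U\in\cL_t$, run Lemma \ref{lem:halve} on the subspaces $S_v'=S_v+\im(\Phi_v\wt U)$, which have dimension at most $K$. For each of its outputs $\wt\Delta$, put $\wt U+2^{-t}\wt\Delta$ in $\cL_{t+1}$. Return $\cL_{t_0}$. It consists of $O(1)$ matrices, each of norm at most $2$.

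We show by induction that $\cL_t$ contains some $\wt U$ with $\|U-\wt U\|\le2^{-t}$. This holds for $t=0$. Given such a $\wt U$, let $\Delta=2^t(U-\wt U)$, so that $\|\Delta\|\le1$. Since $\Pi_{S_v'}^\perp\Phi_v\wt U=0$,
\[ \E_v\|\Pi_{S_v'}^\perp\Psi_v\Delta Z_v\|\le2^t\,\E_v\|\Pi_{S_v}^\perp\Phi_vUZ_v\|+\zeta\,\E_v\|G_v\Delta\|\le2^t\delta'+\zeta\le\delta_0 . \]
So some $\wt\Delta$ is within $1/2$ of $\Delta$, which completes the induction.
\end{proof}

\section{Recovering Low-Rank Matrices}

We now prove the main result. In this section, constants depend only on $r$ and $\eps$.

\begin{theorem}\label{thm:main}
Let $\F\in\{\R,\C\}$, $r\ge1$ and $\eps\in(0,1)$. There are constants $C$ and $n_0$ such that the following holds whenever $n_1+n_2\ge n_0$. One can sample in polynomial time a linear map $\cA:\F^{n_1\times n_2}\to\F^m$, together with the data used by its decoder, such that with probability at least $0.9$,
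\begin{enumerate}
\item $m\le(2+\eps)r(n_1+n_2)$,
\item $\|\cA(X)\|_1\le\|X\|_*$ for all $X$, and
\item for all $X\in\F^{n_1\times n_2}$, $e\in\F^m$ and integers $T\ge1$, a deterministic algorithm given $y=\cA(X)+e$ and $T$ runs in time $\mathrm{poly}(n_1+n_2,T)$ and returns $\widehat X$ of rank at most $r$ with
\[ \|\widehat X-X\|_*\le C\big(\|X-X_{[r]}\|_*+\|e\|_1\big)+2^{-T}\|y\|_1 . \]
\end{enumerate}
\end{theorem}

\subsection{Setting up the Measurements}

By transposing, we may assume $n_2\ge n_1$. Let
\[ \bar n=n_1+n_2,\qquad s=2r,\qquad\gamma=1/\lceil50/\eps\rceil,\qquad L_0=1/\gamma+1,\qquad K_0=r(L_0+1). \]
Let $\tau_*$ and $a_*$ be given by Lemma \ref{lem:gauss} for $w=s$ and $\gamma$. Put $\rho_0=\sqrt{s/\gamma}$ and $\tau=\tau_*/(2\rho_0)$. Let $b\ge\max(a_*,s/\gamma,K_0)$ and $\zeta$ be given by Theorem \ref{thm:list} for $\gamma,s,K_0,\tau$.

Let $N=\lceil(1+20\gamma)\bar n/b\rceil$, and let $R$ be the least multiple of $\gamma$ with $R\ge n_1/(bN)+\gamma$. Then
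\[ R+\frac{n_2}{bN}\le\frac1{1+20\gamma}+2\gamma\le1-8\gamma\qquad\text{and}\qquad n_1\le(1-\gamma)RbN . \]
Sample $(\Psi_v)$ from Theorem \ref{thm:list}. Independently, sample $G_v\in\F^{b\times n_1}$ and $\Omega_v\in\F^{b\times n_2}$ for $v\in[N]$, with independent centered Gaussian entries of variance $1/(25b)$. Put $\Phi_v=\Psi_v+\zeta G_v$. By Lemma \ref{lem:gauss}, the following event $\mathcal E$ has probability at least $0.97$: the conclusion of Theorem \ref{thm:list} holds, $(G_v)$ is a frame, and $(\Omega_v)$ is an $(s,\tau_*,R+7\gamma)$-design.

It remains to choose the local map. Let $m_0=(2+2\gamma)rb$. Let $\mathcal D$ be the closure of the set of tuples $(Y_1-Y_0,\dots,Y_{L_0}-Y_0)$ in which every $Y_l\in\F^{b\times b}$ has rank at most $r$.

\begin{claim}\label{clm:B}
There is a linear map $B:\F^{b\times b}\to\F^{m_0}$ of operator norm $1$ with the following properties.
\begin{enumerate}
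\item[(a)] No linearly independent tuple in $\mathcal D$ has all its members in $\ker B$.
\item[(b)] If $1\le j\le s$ and $Y,Y'$ are independent standard Gaussian $b\times j$ matrices, then $\E\|B(YY'^*)\|^{-\kappa j(b-s)}<\infty$.
\end{enumerate}
\end{claim}
\begin{proof}
Both properties are invariant under scaling, so it suffices to show that each holds for almost every $B$.

For (a), the set $\mathcal D$ is semialgebraic of real dimension at most $2\kappa rb(L_0+1)$. For a fixed linearly independent tuple, the maps that vanish on it form a subspace of real codimension $\kappa m_0L_0$. This exceeds $2\kappa rb(L_0+1)$ because $\gamma L_0>1$. So the maps that violate (a) form a semialgebraic set of less than full dimension.

For (b), let $q=\kappa j(b-s)$ and let $B$ be standard Gaussian. Since $q<\kappa m_0$, for each $M\neq0$ the expectation of $\|B(M)\|^{-q}$ is a finite constant times $\|M\|^{-q}$. Write $\vol Y=\det(Y^*Y)^{1/2}$. The top $j$ singular values of $YY'^*$ have product $\vol Y\cdot\vol Y'$, so
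\[ \|YY'^*\|^{-q}\le(\vol Y\cdot\vol Y')^{-\kappa(b-s)} . \]
By Gram--Schmidt, $\vol Y$ is a product of $j$ independent norms of Gaussian vectors, each of real dimension at least $\kappa(b-s+1)$. So the right side has finite expectation. By Fubini's theorem, (b) holds for almost every $B$.
\end{proof}

Fix such a $B$ and define
\[ \cA(X)=\big(B(\Phi_vX\Omega_v^*)\big)_{v\in[N]} . \]
For large $\bar n$, the number of measurements is
\[ m=m_0N\le2r(1+\gamma)(1+21\gamma)\bar n\le(2+\eps)r\bar n. \]
For $y=(y_v)_{v\in[N]}$ we use the norm $\bn y=\E_v\|y_v\|$, and we rescale to the $\ell_1$ norm at the end. On $\mathcal E$, Cauchy--Schwarz gives $\E_v\|\Phi_vx\|\|\Omega_vx'\|\le2\|x\|\|x'\|$. Hence, with $\Lambda=4\sqrt r$,
\begin{equation}\label{eq:upper}
\bn{\cA(M)}\le\E_v\|\Phi_vM\Omega_v^*\|\le2\|M\|_*,\qquad\text{and}\quad2\|M\|_*\le\Lambda\|M\|\ \text{ if }\rank M\le2s .
\end{equation}

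\subsection{Stable Injectivity}

The next lemma is the only place where the perturbation $\zeta G_v$ is needed.

\begin{lemma}\label{lem:lower}
There is a constant $c\in(0,1]$ such that, on $\mathcal E$ and outside an event of probability at most $s2^{-\bar n}$, every $M$ of rank at most $s$ satisfies $\bn{\cA(M)}\ge c\|M\|$.
\end{lemma}
\begin{proof}
Condition on $(\Psi_v)$. We prove the bound for rank at most $j$, with a constant $c^{(j)}\le1$, by induction on $j$. We start from $c^{(0)}=1$. Let $M$ have rank $j$ and norm $1$. If $\sigma_j(M)<c^{(j-1)}/8$, remove the last singular triple. Induction and \eqref{eq:upper} then give $\bn{\cA(M)}\ge c^{(j-1)}/2$. It remains to treat the set $\mathcal M$ of those $M$ with $\sigma_j(M)\ge c^{(j-1)}/8$.

Fix $M\in\mathcal M$, with reduced singular value decomposition $Q\Sigma P^*$. Its blocks are $Y_vY_v'^*$, where
\[ Y_v=\Psi_vQ+\zeta G_vQ,\qquad Y_v'=\Omega_vP\Sigma . \]
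These pairs are independent across $v$. By Markov's inequality, there is a set $J$ of $N'=\lceil(1-\gamma)N\rceil$ vertices on which $\|\Psi_vQ\|^2\le s/\gamma$. For $v\in J$, the entries of $(Y_v,Y_v')$ are independent Gaussians. Their means are bounded by a constant, and their variances lie between a positive constant and $1/25$. So their joint density is at most a constant times the standard Gaussian density. Let $q=\kappa j(b-s)$. By Claim \ref{clm:B}(b), $\E\|B(Y_vY_v'^*)\|^{-q}\le C_2$ for a constant $C_2$.

Let $t\in(0,1)$. If $\bn{\cA(M)}\le2t$, then the geometric mean of $\|B(Y_vY_v'^*)\|$ over $v\in J$ is at most $4t$. By Markov's inequality and independence,
\[ \Pr\big[\bn{\cA(M)}\le2t\big]\le\big(C_2(4t)^q\big)^{N'} . \]
Covering the factors $Q\Sigma$ and $P$ separately shows that $\mathcal M$ contains a $(t/\Lambda)$-net of size at most $(12\Lambda/t)^{\kappa j\bar n}$. Since $s\le\gamma b$, we have $N'(b-s)\ge(1-\gamma)^2bN\ge(1+\gamma)\bar n$. So the probability that some net point has $\bn{\cA(M)}\le2t$ is at most $(C_3t^\gamma)^{\bar n}$, where the constant $C_3$ does not depend on $t$.

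Choose $t$ with $C_3t^\gamma\le1/2$. Outside an event of probability $2^{-\bar n}$, the bound on the net and \eqref{eq:upper} give $\bn{\cA(M)}\ge t$ on all of $\mathcal M$. Take $c^{(j)}=\min(t,c^{(j-1)}/2)$, and finally $c=c^{(s)}$.
\end{proof}

From now on we assume $\mathcal E$ and the conclusion of Lemma \ref{lem:lower}. For large $\bar n$, these hold together with probability at least $0.9$. Everything below is deterministic. We first record that choosing by residual loses only a constant factor.

\begin{claim}\label{clm:select}
Let $X,X',X''$ have rank at most $r$. If $\bn{\cA(X'')-y}\le\bn{\cA(X')-y}$, then
\[ c\|X''-X\|\le\Lambda\|X'-X\|+2\bn{y-\cA(X)} . \]
\end{claim}
\begin{proof}
By Lemma \ref{lem:lower}, the left side is at most $\bn{\cA(X'')-y}+\bn{y-\cA(X)}$. Replace $X''$ by $X'$ in the first term, and apply the triangle inequality and \eqref{eq:upper}.
\end{proof}

\subsection{Local Lists}

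We next turn the measurements of a block into a subspace. In the application, $Y$ is a block of the current estimate divided by the current error. It may be very large, so the lemma must hold uniformly in $Y$.

\begin{lemma}\label{lem:right}
For all $\rho,\delta>0$ there is $\eta>0$ such that the following holds. Given $Y\in\F^{b\times b}$ of rank at most $r$ and $z\in\F^{m_0}$, one can find in $O(1)$ operations a $K_0$-dimensional subspace $S\subseteq\F^b$ such that $\|\Pi_S^\perp M\|\le\delta$ for every $M$ with
\begin{equation}\label{eq:feas}
\|M\|\le\rho,\qquad\rank(Y+M)\le r,\qquad\|B(M)-z\|\le\eta .
\end{equation}
\end{lemma}
\begin{proof}
As in Lemma \ref{lem:left}, it suffices to prove that $S$ exists. Consider the tuples $(\Delta_1,\dots,\Delta_{L_0})\in\mathcal D$ with all $\|\Delta_l\|\le2\rho$ and with Gram determinant at least $\delta^{2L_0}$. They form a compact set. By Claim \ref{clm:B}(a), there is $\eta>0$ such that $\max_l\|B(\Delta_l)\|>2\eta$ on this set.

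Greedily choose $M_0,M_1,\dots$ satisfying \eqref{eq:feas}, each at distance more than $\delta$ from the affine hull over $\F$ of the earlier ones. Suppose we reached $M_{L_0}$. Then the differences $\Delta_l=(Y+M_l)-(Y+M_0)$ would form a tuple in the compact set with all $\|B(\Delta_l)\|\le2\eta$, which is impossible. So the process stops with at most $L_0$ matrices, and every $M$ satisfying \eqref{eq:feas} is within $\delta$ of their affine hull.

The column spaces of $Y$ and of the matrices $Y+M_l$ together span at most $r(L_0+1)=K_0$ dimensions. Any $S$ that contains them has the required property.
\end{proof}

The unknown row space supplies the weights needed in Theorem \ref{thm:list}.

\begin{claim}\label{clm:weights}
For every isometry $V\in\F^{n_2\times s}$ there are admissible weights $(Z_v)$ such that $\|YZ_v\|\le\|YV^*\Omega_v^*\|$ for all $v$ and all matrices $Y$ with $s$ columns.
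\end{claim}
\begin{proof}
Let $Z_v=(V^*\Omega_v^*\Omega_vV)^{1/2}/\rho_0$ if $\|\Omega_vV\|\le\rho_0$, and let $Z_v=0$ otherwise. The norm inequality holds because $\rho_0\ge1$. In the first case, $\rk_{2\tau}(Z_vP)=\rk_{\tau_*}(\Omega_vVP)$ for every isometry $P$. By Markov's inequality, the second case occurs for at most a $\gamma$ fraction of $v$. Since $(\Omega_v)$ is an $(s,\tau_*,R+7\gamma)$-design, the weights are admissible.
\end{proof}

\subsection{Halving the Error}

\begin{lemma}\label{lem:refine}
There are a constant $\eta_1>0$ and an algorithm with the following behavior. It takes $y$, a matrix $X_0$ of rank at most $r$ and $\xi>0$, and runs in time polynomial in $\bar n$ and $\log(2+\|X_0\|/\xi)$. It returns $X_1$ of rank at most $r$ with $\|X_1-X_0\|=O(\xi)$. If $X$ has rank at most $r$, $\|X-X_0\|\le\xi$ and $\bn{y-\cA(X)}\le\eta_1\xi$, then $\|X-X_1\|\le\xi/2$.
\end{lemma}
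\begin{proof}
By scaling we may assume $\xi=1$. Let $\delta=c^2/(30\Lambda^2)$, and let $\delta'$ be given by Theorem \ref{thm:list} for $\delta$. Put $p=(\delta'/4)^2$. Let $\eta$ be given by Lemma \ref{lem:right} for radius $2\Lambda/p$ and precision $\delta'/2$. Let $\eta_1=\min(\delta,p\eta/2)$.

\begin{algo}[Refining an estimate]
Let $z=y-\cA(X_0)$.
\begin{enumerate}
\item For every $v$, apply Lemma \ref{lem:right} to $\Phi_vX_0\Omega_v^*$ and $z_v$ to obtain $S_v$.
\item Apply Theorem \ref{thm:list} to $(S_v)$ to obtain a list $\cL$.
\item For every $\wt U\in\cL$, find $\wt V$ that minimizes $\bn{\cA(\wt U\wt V^*)-z}$ over $\|\wt V\|\le\sqrt s$, up to an additive $\delta$. Then compute a matrix of rank at most $r$ whose distance to $X_0+\wt U\wt V^*$ is within $\delta$ of the least possible. Call it a candidate.
\item Return the candidate $X_1$ for which $\bn{\cA(X_1)-y}$ is smallest.
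\end{enumerate}
\end{algo}

The running time follows from Fact \ref{fact:comp}. Since $X_0$ has rank at most $r$, every candidate is within $2\|\wt U\wt V^*\|+\delta=O(1)$ of $X_0$.

Let $X$ be as in the statement. Write $M=X-X_0=UV^*$, where $V$ is an $n_2\times s$ isometry and $\|U\|\le1$. Let $M_v=\Phi_vM\Omega_v^*$, and let $(Z_v)$ be the weights of Claim \ref{clm:weights}. By \eqref{eq:upper} and Markov's inequality, all but a $p$ fraction of $v$ satisfy both $\|M_v\|\le2\Lambda/p$ and $\|B(M_v)-z_v\|\le\eta$. Also $\Phi_vX_0\Omega_v^*+M_v=\Phi_vX\Omega_v^*$ has rank at most $r$. For these $v$, Lemma \ref{lem:right} gives
\[ \|\Pi_{S_v}^\perp\Phi_vUZ_v\|\le\|\Pi_{S_v}^\perp M_v\|\le\delta'/2 . \]
Since $\E_v\|\Phi_vU\|^2\le4$, the remaining $v$ contribute at most $2\sqrt p=\delta'/2$ to the average of the left side. By Theorem \ref{thm:list}, some $\wt U\in\cL$ has $\|\wt U-U\|\le\delta$.

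For this $\wt U$, the matrix $V$ is feasible in Step 3, with value at most $\Lambda\delta+\eta_1\le2\Lambda\delta$. So $\wt V$ has value at most $3\Lambda\delta$, and $\bn{\cA(\wt U(\wt V-V)^*)}\le5\Lambda\delta$. The matrix $\wt U(\wt V-V)^*$ has rank at most $s$, so Lemma \ref{lem:lower} gives
\[ \|X_0+\wt U\wt V^*-X\|\le\|\wt U(\wt V-V)^*\|+\|(\wt U-U)V^*\|\le6\Lambda\delta/c . \]
Since $X$ has rank at most $r$, the corresponding candidate is within $13\Lambda\delta/c$ of $X$. By Claim \ref{clm:select}, $\|X_1-X\|\le15\Lambda^2\delta/c^2=1/2$.
\end{proof}

\subsection{Instantiating the Decoder}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $X$ have rank at most $r$, and put $\nu=\bn{y-\cA(X)}$. The decoder does not know $\nu$. By Lemma \ref{lem:lower}, $\|X\|\le(\bn y+\nu)/c$. If $y=0$ we return $0$, with error at most $\nu/c$.

Otherwise let $X_0=0$ and $\xi_t=2^{1-t}\bn y/c$. For $t=0,\dots,T'-1$, obtain $X_{t+1}$ by applying Lemma \ref{lem:refine} to $y$, $X_t$ and $\xi_t$. Return the iterate $\widehat X$ for which $\bn{\cA(\widehat X)-y}$ is smallest. All iterates have norm $O(\xi_0)$, so the total time is $\mathrm{poly}(\bar n,T')$.

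If $\nu>\bn y$, then $\|X_0-X\|\le2\nu/c$. Otherwise $\|X_0-X\|\le\xi_0$. By Lemma \ref{lem:refine}, the bound $\|X_t-X\|\le\xi_t$ then holds up to and including the first $t$ for which $\nu>\eta_1\xi_t$ or $t=T'$. In every case, some iterate is within $\max(2\nu/c,\nu/\eta_1,\xi_{T'})$ of $X$. Claim \ref{clm:select} now gives a constant $C_4$ with
\begin{equation}\label{eq:final}
\|\widehat X-X\|_*\le\sqrt s\,\|\widehat X-X\|\le C_4\big(\nu+2^{-T'}\bn y\big).
\end{equation}

For general $X$, apply \eqref{eq:final} to $X_{[r]}$. By \eqref{eq:upper}, its residual is at most $\bn e+2\|X-X_{[r]}\|_*$. Finally, $N\bn y\le\|y\|_1\le\sqrt{m_0}N\bn y$ for all $y$. So the rescaled map $\cA/(2\sqrt{m_0}N)$ satisfies the second item. Taking $T'=T+O(1)$ gives the third.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
We may assume $\eps<1$. Use the map $\cA$ before rescaling, with $n_1=n_2=n$ and with $\eps/2$ in place of $\eps$. Each measurement matrix has the form $\Phi_v^*B_j\Omega_v$ with $\|B_j\|\le1$. Its Frobenius norm is therefore at most $\|\Phi_v\|_\op\|\Omega_v\|_\op\le2N\le n$. For every $z$ we have $\bn z\le\|z\|/\sqrt N=\sqrt{m_0}\,\|z\|/\sqrt m$. The claim follows from \eqref{eq:final} with $T'=T+O(1)$.
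\end{proof}

\begin{thebibliography}{CRPW12}

\bibitem[AEL95]{AEL95} N.~Alon, J.~Edmonds, and M.~Luby. Linear time erasure codes with nearly optimal recovery. In \emph{FOCS}, 1995.

\bibitem[ALMT14]{ALMT14} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Information and Inference}, 3, 2014.

\bibitem[Alo21]{Alo21} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 2021.

\bibitem[BCR98]{BCR98} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem[BRS11]{BRS11} B.~Barak, P.~Raghavendra, and D.~Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.

\bibitem[CP11]{CP11} E.~J. Cand\`es and Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

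\bibitem[CRPW12]{CRPW12} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky. The convex geometry of linear inverse problems. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem[CZ15]{CZ15} T.~T. Cai and A.~Zhang. ROP: Matrix recovery via rank-one projections. \emph{Ann. Statist.}, 43, 2015.

\bibitem[ENP12]{ENP12} Y.~C. Eldar, D.~Needell, and Y.~Plan. Uniqueness conditions for low-rank matrix recovery. \emph{Appl. Comput. Harmon. Anal.}, 33, 2012. arXiv:1103.5479.

\bibitem[FG15]{FG15} M.~A. Forbes and V.~Guruswami. Dimension expanders via rank condensers. In \emph{APPROX/RANDOM}, 2015.

\bibitem[FK96]{FK96} A.~Frieze and R.~Kannan. The regularity lemma and approximation schemes for dense problems. In \emph{FOCS}, 1996.

\bibitem[FS12]{FS12} M.~A. Forbes and A.~Shpilka. On identity testing of tensors, low-rank recovery and compressed sensing. In \emph{STOC}, 2012. arXiv:1111.0663.

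\bibitem[GGH26]{GGH26} R.~Goyal, V.~Guruswami, and J.-T. Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218, 2026.

\bibitem[GK16]{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36, 2016.

\bibitem[GLR10]{GLR10} V.~Guruswami, J.~R. Lee, and A.~Razborov. Almost Euclidean subspaces of $\ell_1^N$ via expander codes. \emph{Combinatorica}, 30, 2010.

\bibitem[GX13]{GX13} V.~Guruswami and C.~Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. In \emph{STOC}, 2013.

\bibitem[JS25]{JS25} F.~G. Jeronimo and A.~Singh. List decoding expander-based codes via fast approximation of expanding CSPs: I. arXiv:2509.05203, 2025.

\bibitem[JST21]{JST21} F.~G. Jeronimo, S.~Srivastava, and M.~Tulsiani. Near-linear time decoding of Ta-Shma's codes via splittable regularity. In \emph{STOC}, 2021.

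\bibitem[Kas77]{Kas77} B.~S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 41, 1977.

\bibitem[Kec18]{Kec18} M.~Kech. Explicit frames for deterministic phase retrieval via PhaseLift. \emph{Appl. Comput. Harmon. Anal.}, 45, 2018.

\bibitem[KK17]{KK17} M.~Kech and F.~Krahmer. Optimal injectivity conditions for bilinear inverse problems with applications to identifiability of deconvolution problems. \emph{SIAM J. Appl. Algebra Geom.}, 1, 2017.

\bibitem[KKRT16]{KKRT16} M.~Kabanava, R.~Kueng, H.~Rauhut, and U.~Terstiege. Stable low-rank matrix recovery via null space properties. \emph{Information and Inference}, 5, 2016.

\bibitem[LLB17]{LLB18} Y.~Li, K.~Lee, and Y.~Bresler. Optimal sample complexity for stable matrix recovery. arXiv:1712.01915, 2017.

\bibitem[OH10]{OH10} S.~Oymak and B.~Hassibi. New null space results and recovery thresholds for matrix rank minimization. arXiv:1011.6326, 2010.

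\bibitem[RFP10]{RFP10} B.~Recht, M.~Fazel, and P.~A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Review}, 52, 2010.

\bibitem[Rot91]{Rot91} R.~M. Roth. Maximum-rank array codes and their application to crisscross error correction. \emph{IEEE Trans. Inform. Theory}, 37, 1991.

\bibitem[ST25]{ST25} S.~Srivastava and M.~Tulsiani. List decoding expander-based codes up to capacity in near-linear time. In \emph{FOCS}, 2025.

\bibitem[Ver18]{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Xu18]{Xu18} Z.~Xu. The minimal measurement number for low-rank matrix recovery. \emph{Appl. Comput. Harmon. Anal.}, 44, 2018. arXiv:1505.07204.

\end{thebibliography}

\end{document}
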